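\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\eps}{\varepsilon}

\title{\bf Lower Bounds for Coloring Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit disk graph records which pairs intersect in a family of equal disks in the plane. We prove two limits on coloring these graphs. First, for every clique number $\omega$ we construct a unit disk graph that needs at least $\frac{20}{13}\omega-1$ colors, even fractionally. This breaks the ratio $3/2$, the largest known since 1998. Second, there is an absolute constant $\eps>0$ such that, for every fixed $k\ge3$, it is NP-hard to color a $k$-colorable unit disk graph with $(1+\eps)k$ colors, even when the disks are given. Thus the problem has no asymptotic approximation scheme unless P $=$ NP. Earlier results did not exclude an algorithm that wastes only one color. We also answer a question of da Fonseca and Dutta by showing that the chromatic number can exceed the fractional chromatic number by a constant factor when both are large. The hardness result extends to translates of any convex body in the plane. For disks of arbitrary radii, $2\omega-2$ colors can be necessary.
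\end{abstract}

\section{Introduction, motivation and summary of results}

Conflicts among objects in the plane are naturally described by intersection graphs. When the objects are disks of one size, the result is a {\bf unit disk graph}. Coloring such a graph is the basic model for assigning frequencies to transmitters of equal range \cite{Ha80}. Two questions arise. How many colors can be needed, compared with the clique number $\omega$? How close to the chromatic number $\chi$ can an efficient algorithm come?

Marathe, Breu, Hunt, Ravi and Rosenkrantz \cite{MBH95} gave constant performance guarantees for vertex cover, independent set, dominating set and coloring on unit disk graphs. Their guarantee for coloring is 3, which also follows from Peeters' inequality $\chi\le3\omega-2$ \cite{Pe91}. The first three problems soon received approximation schemes \cite{HMR98}. For coloring, da Fonseca and Dutta \cite{FD26} recently lowered the guarantee to $2.05$.

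As noted in \cite{MBH95}, coloring has no approximation scheme unless P $=$ NP, because 3-colorability is NP-complete \cite{CCJ90}. But that obstacle concerns a single color. Bin packing and edge coloring have the same obstacle, and both can be solved almost optimally when the optimum is large. It has remained open whether unit disk coloring behaves in the same way.

We list our results below, with the earlier state of each question in parentheses. We write $\chi_f$ for the fractional chromatic number.

\begin{enumerate}
\item For every $\omega\ge2$ there is a unit disk graph with clique number $\omega$ and $\chi\ge\chi_f\ge\frac{20}{13}\omega-1$. This exceeds $\frac32\omega$ once $\omega\ge27$.
(Malesi\'nska, Piskorz and Wei\ss enfels \cite{MPW98} obtained the ratio $3/2$ from powers of cycles, and this was still the best lower bound in \cite{FD26}. Bruhn \cite{Br13} proved $\chi\le\frac32\omega$ for unit disk graphs of independence number two, and lists other subclasses obeying the same bound. Gerke and McDiarmid \cite{GM01} proved $\chi_f\le2.155\,\omega$.)

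\item There is an $\eps>0$ such that, for every fixed $k\ge3$, it is NP-hard to distinguish unit disk graphs with $\chi=k$ from those with $\chi>(1+\eps)k$.
(Gr\"af, Stumpf and Wei\ss enfels \cite{GSW98} showed that distinguishing $\chi\le k$ from $\chi\ge k+1$ is NP-hard. We know of no earlier result with a larger gap.)

\item There are unit disk graphs with $\chi_f=\omega$ arbitrarily large and $\chi\ge(1+\frac1{2500})\chi_f$.
(Da Fonseca and Dutta \cite{FD26} leave open whether $\chi/\chi_f$ tends to 1, and even whether $\chi-\chi_f$ can exceed 1. They also raise the possibility of coloring with $(1+\eta)\chi_f+O_\eta(1)$ colors for every $\eta>0$.)

\item Results 2 and 3 hold for translates of any fixed convex body in the plane, including unit squares and all regular polygons. For disks of arbitrary radii, there are graphs with $\omega$ arbitrarily large and $\chi\ge2\omega-2$.
(For such disks $\chi\le6\omega-6$ \cite{KKN04}. We know of no earlier asymptotic lower bound above $3/2$.)
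\end{enumerate}

Section 2 fixes terminology. Section 3 develops the geometric gadgets, and Section 4 uses them to prove results 1--3. Section 5 treats other intersection graphs, and Section 6 discusses what remains open.

\section{Definitions}

We use the {\bf proximity model}: the vertices of a unit disk graph are finitely many points in the plane, and two are adjacent when their distance is at most 1. The rule ``distance less than 1'' also defines a unit disk graph, as one sees by enlarging the point set by a factor slightly greater than 1.

We write $\alpha(G)$ for the size of a largest independent set of $G=(V,E)$. The {\bf fractional chromatic number} $\chi_f(G)$ is the least total of nonnegative weights on independent sets such that the sets containing each vertex weigh at least 1. Thus $\omega\le\chi_f\le\chi$ and $\chi_f\ge|V|/\alpha$. If a random independent set contains each vertex with probability $1/k$, then $\chi_f\le k$.

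An {\bf asymptotic approximation scheme} for coloring provides, for each $\eta>0$, a polynomial time algorithm that uses at most $(1+\eta)\chi+O_\eta(1)$ colors.

Our point sets consist of {\bf clusters}. A cluster is a clique whose points lie very close to a point called its {\bf site}. Distinct sites are at distance at least 1, and two clusters interact only if their sites are at distance 1 or barely more. We write $[k]=\{1,\dots,k\}$.

\section{Some constructions of unit disk graphs}

All the gadgets of this section use one mechanism. The points of a cluster carry integer labels, and points of neighboring clusters are nonadjacent exactly when their labels satisfy an inequality. Around a closed chain of clusters, the inequalities force equality.

\subsection{Clusters obtained by rotation}

A counterclockwise rotation about a point $O$ with angular speed $\kappa>0$ has velocity field $v(Z)=\kappa(Z-O)^\perp$, where $(x,y)^\perp=(-y,x)$.

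\begin{lemma}\label{lem:rot}
Let $|W-U|=1$, and let $O$ lie strictly to the left of the line directed from $U$ to $W$. Fix numbers $s\ne t$, and suppose that, as $\delta\to0^+$,
\[
U_s=U+\delta s\,v(U)+o(\delta),\qquad W_t=W+\delta t\,v(W)+o(\delta).
\]
For all small $\delta>0$, we have $|W_t-U_s|<1$ if and only if $s>t$.
\end{lemma}

\begin{proof}
Let $h>0$ be the distance from $O$ to the line. Both $v(U)$ and $v(W)$ have component $\kappa h$ in the direction $W-U$. Hence $|W_t-U_s|=1+\delta\kappa h(t-s)+o(\delta)$.
\end{proof}

\subsection{Clusters on a grid}

Fix $k\ge3$. A {\bf grid system} is a finite set of sites in $\mathbb Z^2$ with a cluster of $k$ vertices at each site. Every vertex has an {\bf offset} $(x,y)$, a pair of integers in $[-k,k]$. Offsets may repeat. The graph of the system has the following edges and no others.
\begin{itemize}
\item Each cluster is a clique.
\item Offset $(x,y)$ at site $p$ is adjacent to offset $(x',y')$ at site $p+(1,0)$ when $x>x'$.
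\item Offset $(x,y)$ at site $p$ is adjacent to offset $(x',y')$ at site $p+(0,1)$ when $y>y'$.
\end{itemize}
The next lemma is the device used by Marx and Sidiropoulos \cite{MS14} to encode grid tiling by disks. Related grids of cliques appear in running time lower bounds for coloring \cite{BBM18}.

\begin{lemma}\label{lem:grid}
The graph of a grid system is a unit disk graph, and a representation with rational coordinates can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\delta=1/(100k^2)$. Place a vertex with site $p$ and offset $(x,y)$ at $(1+\delta/2)p+\delta(x,y)$. Two points of one cluster are within $3k\delta<1$ of each other. Points whose sites are distinct and not grid neighbors are at distance at least $\sqrt2-3k\delta>1$.

For horizontal neighbors, the difference of the two points is
\[
\bigl(1+\delta/2+\delta(x'-x),\ \delta(y'-y)\bigr).
\]
If $x\le x'$, its length exceeds 1. If $x>x'$, its squared length is at most $(1-\delta/2)^2+4k^2\delta^2<1$. Vertical neighbors are symmetric. All inequalities are strict, so coinciding points may be separated slightly.
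\end{proof}

In every cluster below, the $k$ vertices are labeled by $t\in[k]$.

Let $\ell$ be a positive multiple of 4. A {\bf ring} consists of the $4\ell$ sites on the boundary of an axis-parallel square of side $\ell$. The offset of the vertex labeled $t$ satisfies
\[
x=t\ \text{(bottom side)},\quad y=t\ \text{(right side)},\quad
x=-t\ \text{(top side)},\quad y=-t\ \text{(left side)}.
\]
At a corner this prescribes both coordinates. At any other site one coordinate is {\bf free}, and it is 0 unless we specify otherwise.

\begin{lemma}\label{lem:ring}
Choose one vertex from each cluster of a ring. Whatever the free coordinates are, the chosen set is independent if and only if all its labels are equal.
\end{lemma}

\begin{proof}
A vertex labeled $t$ is nonadjacent to the vertex labeled $t'$ at the next site in counterclockwise order exactly when $t\le t'$. These inequalities hold all the way around if and only if the labels agree.
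\end{proof}

So a color that appears everywhere on a ring has a definite label there. Each free coordinate can display an arbitrary function of that label. We use this to compare two rings.

Fix a {\bf type} function $\tau:[k]\to\{0,1,2,3\}$. A {\bf test} consists of a partition of $[k]$ into {\bf blocks} and a function $\gamma:[k]\to\{0,1,2,3\}$ that takes each value as often as $\tau$ does. Number the blocks, and let $B(t)\in[k]$ be the number of the block containing $t$. A function $\beta$ on $[k]$ {\bf passes} a block if $\beta$ and $\gamma$ take the same multiset of values on it. Otherwise it {\bf fails} the block.

Let $R$ be a ring, and let $R'$ be the ring whose sites are those of $R$ shifted by $(0,\ell+4)$. The {\bf connector} from $R$ to $R'$ for a given test is specified in Figure~\ref{fig:conn}. It adds six sites and sets the free coordinates at three ring sites.

\begin{figure}[ht]
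\hrule\medskip
\centering
\begin{tabular}{r|ccc}
row 4 ($R'$)&$\circ$&$\circ$&$\circ$\\
row 3& &$\bullet$& \\
row 2&$\bullet$&$\bullet$&$\bullet$\\
row 1&$\bullet$& &$\bullet$\\
row 0 ($R$)&$\circ$&$\circ$&$\circ$\\ \hline
column&0&1&2
\end{tabular}
\qquad\qquad
\begin{tabular}{l|l}
site&offset of label $t$\\ \hline
$(0,0)$, on $R$&$y=B(t)$\\
$(0,1)$&$(0,B(t))$\\
$(0,2)$&$(B(t),B(t))$\\
$(1,2)$&$(B(t),\gamma(t))$\\
$(2,2)$&$(B(t),-B(t))$\\
$(2,1)$&$(0,-B(t))$\\
$(2,0)$, on $R$&$y=-B(t)$\\
$(1,3)$&$(0,\tau(t))$\\
$(1,4)$, on $R'$&$y=\tau(t)$
\end{tabular}
\caption{Details of a connector. Row 0 is the top of $R$ and row 4 is the bottom of $R'$.}
\label{fig:conn}
\medskip\hrule
\end{figure}

Up to $\ell/4$ connectors fit between two rings. The $j$th occupies columns $4j-3$, $4j-2$ and $4j-1$, counting the left side of the rings as column 0. Added sites of different connectors are then never grid neighbors. Connectors from $R$ to its shift by $(\ell+4,0)$ are obtained by interchanging the two coordinates in Figure~\ref{fig:conn}, for both sites and offsets.

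Suppose that labels $t,u,t'$ satisfy
\begin{equation}\label{eq:triple}
B(u)=B(t)\qquad\text{and}\qquad\gamma(u)=\tau(t').
\end{equation}
Let $I(t,u,t')$ consist of the vertex labeled $u$ at $(1,2)$, the vertices labeled $t'$ at $(1,3)$ and on $R'$, and the vertices labeled $t$ on $R$ and at the other four added sites. At any two neighboring sites the relevant offset coordinates are equal, so $I(t,u,t')$ is independent.

Given a coloring, call a permutation $\phi$ of $[k]$ a {\bf transfer map} from $R$ to $R'$ if $\phi(t)=t'$ whenever label $t$ at the lower left corner of $R$ has the same color as label $t'$ at the lower left corner of $R'$. A transfer map always exists, since clusters are cliques.

\begin{lemma}\label{lem:conn}
Consider two rings $R,R'$ and one connector between them.
\begin{enumerate}
\item Suppose the rings are colored with $k$ colors in total, and the color on each ring depends only on the label. Let $\phi$ be the transfer map. If $\tau\circ\phi$ passes every block, then the coloring extends to the connector with no new colors.
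\item For any coloring of the rings and the connector from a palette of $k+\Delta$ colors, and any transfer map $\phi$, the function $\tau\circ\phi$ fails at most $4(8\ell+6)\Delta$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, choose a permutation $t\mapsto u(t)$ that preserves each block and satisfies $\gamma(u(t))=\tau(\phi(t))$. The sets $I(t,u(t),\phi(t))$ are the required color classes.

For part 2, call a color {\em complete} if it occurs in all $8\ell+6$ clusters. Each cluster misses exactly $\Delta$ colors. Hence at most $D=(8\ell+6)\Delta$ colors are incomplete.

By Lemma~\ref{lem:ring}, a complete color has a single label $t$ on $R$ and a single label $t'=\phi(t)$ on $R'$. Let $u$ be its label at $(1,2)$. Along the path
\[
(0,0),\ (0,1),\ (0,2),\ (1,2),\ (2,2),\ (2,1),\ (2,0)
\]
the block number of its label cannot decrease. It is $B(t)$ at both ends, so $B(u)=B(t)$. The path $(1,2),(1,3),(1,4)$ similarly gives $\gamma(u)\le\tau(t')$.

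The functions $\gamma$ and $\tau$ have the same sum over $[k]$, and their values lie between 0 and 3. At most $D$ labels at $(1,2)$ have incomplete colors. Therefore
\[
\sum_{\text{complete colors}}\bigl(\tau(t')-\gamma(u)\bigr)\le3D .
\]
The terms are nonnegative integers, so at most $3D$ of them are nonzero. Consequently, for all but at most $4D$ labels $t$, the color of $t$ at the corner of $R$ is complete and satisfies \eqref{eq:triple}.

Consider a block containing none of the exceptional labels. The map $t\mapsto u$ is an injection from this block to itself, hence a bijection, and $\gamma(u)=\tau(\phi(t))$. So $\tau\circ\phi$ passes the block.
\end{proof}

The bound in part 2 depends neither on $k$ nor on the partition. This is what will make our gaps proportional to $k$.

\section{Lower bounds}

\subsection{Chromatic number and clique number}

The sites of our graph form a necklace of six rhombi and one triangle, a longer relative of the Moser spindle \cite{MM61}. Each site carries a cluster of almost $\omega$ points. We arrange that no color can appear at all three corners of a unit triangle, and the odd number of triangles then causes a loss. The closing triangle plays the role of the example in \cite{MPW98}. The main point is to make two such triangles share a side.

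Choose $\theta\in(27^\circ,27.5^\circ)$ so that $\psi=180^\circ-6\theta$ satisfies $\sin\theta=\sqrt3\sin\psi$. This is possible because $\sin27^\circ<\sqrt3\sin18^\circ$ and $\sin27.5^\circ>\sqrt3\sin15^\circ$. Note that $15^\circ<\psi<18^\circ$. Put $r=\sqrt3/(2\sin\theta)>\sqrt3$. In polar coordinates, the 20 sites are
\begin{align*}
J_i&=(r,\ 2i\theta)&&(0\le i\le6),\\
P_i&=(r\cos\theta-\tfrac12,\ (2i-1)\theta)&&(1\le i\le6),\\
Q_i&=(r\cos\theta+\tfrac12,\ (2i-1)\theta)&&(1\le i\le6),\\
T&=(r\cos\psi+\tfrac{\sqrt3}2,\ -\psi).
\end{align*}
We call the $J_i$ {\bf joints}. They satisfy $|J_i-J_{i-1}|=2r\sin\theta=\sqrt3$ and $|J_6-J_0|=2r\sin\psi=1$. Thus $J_{i-1}P_iJ_iQ_i$ is a rhombus made of two unit equilateral triangles with common side $P_iQ_i$, and $J_6TJ_0$ is a unit equilateral triangle. Call the six rhombi and this last triangle the {\bf pieces}. Together they contain 13 unit triangles, and each site is a corner of at most two of them.

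\begin{lemma}\label{lem:sites}
Two sites that are not corners of a common one of the 13 triangles are at distance greater than 1.
\end{lemma}

\begin{proof}
Every site has radius at least $r_0=r\cos\theta-\frac12$. Two sites that subtend an angle of at least $2\theta$ at the origin are therefore at distance at least
\[
2r_0\sin\theta=\sqrt3\cos\theta-\sin\theta=2\cos(\theta+30^\circ)>1 .
\]
The polar angles in use are $0,\theta,\dots,12\theta$ and $12\theta+\psi$, and $2\psi>\theta$. So a pair that subtends less than $2\theta$ either lies in one of the triangles or consists of $T$ and one of $P_1,Q_1,P_6,Q_6$. In the latter case the angle is $\theta+\psi\in(30^\circ,90^\circ)$. Since $T$ has radius greater than 2, the distance exceeds $2\sin30^\circ=1$.
\end{proof}

Each piece contains two joints. Let its {\bf pivot} $O$ be the intersection of the tangents at these joints to the circle of radius $r$. The pivot lies on the perpendicular bisector of the chord between the joints, on the outer side. For a rhombus, its distance from the chord is $\frac{\sqrt3}2\tan\theta<\frac12$, so it is an interior point of the segment $P_iQ_i$. For the triangle, the distance is $\frac12\tan\psi<\frac{\sqrt3}2$. In both cases the pivot lies inside the piece.

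The two joints are equidistant from $O$. Let $v$ be the velocity field of the counterclockwise rotation about $O$ whose angular speed $\kappa$ gives both joints speed 1. At either joint $J$, the vector $v(J)$ is perpendicular to the tangent, so $v(J)=\pm J/r$.

Fix $n\ge2$ and a small $\delta>0$, and define two sets of labels of opposite parity:
\[
L=\{-(n-1),-(n-3),\dots,n-1\},\qquad L'=\{-(n-2),-(n-4),\dots,n-2\}.
\]
The clusters of a piece are as follows.
\begin{itemize}
\item At a joint $J$, take the $n$ points $J+\delta t\,v(J)$ with $t\in L$.
\item At any other site, take the $n-1$ images of the site under rotation about $O$ through the angles $\delta\kappa t$ with $t\in L'$.
\end{itemize}
Since $L=-L$, the two pieces containing a joint define the same cluster there. They may label it in opposite orders, but we shall only compare labels within one piece. Let $G_n$ be the unit disk graph that joins two of these points when their distance is less than 1.

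\begin{lemma}\label{lem:adj}
For small enough $\delta$, the following hold in every piece.
\begin{enumerate}
\item If $W$ follows $U$ counterclockwise on the boundary, then label $s$ at $U$ is adjacent to label $t$ at $W$ if and only if $s>t$.
\item Label $s$ at $P_i$ is adjacent to label $t$ at $Q_i$ if and only if $s\ne t$.
\end{enumerate}
Each cluster is a clique, and $G_n$ has no further edges.
\end{lemma}

\begin{proof}
The pivot is inside the piece, so Lemma~\ref{lem:rot} gives part 1 when $s\ne t$. By parity, $s=t$ occurs only on the side joining $J_0$ and $J_6$. There the difference of the two points is $e+\delta\kappa t\,e^\perp$, where $e=W-U$. This has length at least 1.

In part 2, the points lie on two circles about $O$ whose radii are positive and sum to 1. Their distance is less than 1 unless they lie in opposite directions from $O$, which happens exactly when $s=t$.

The last assertion follows from Lemma~\ref{lem:sites}, since the clusters shrink to their sites as $\delta\to0$.
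\end{proof}

\begin{theorem}\label{th:ratio}
For every $n\ge2$, the unit disk graph $G_n$ has $20n-13$ vertices, $\omega(G_n)=n$ and $\alpha(G_n)\le13$. Hence
\[
\chi(G_n)\ \ge\ \chi_f(G_n)\ \ge\ \tfrac{20}{13}\,\omega(G_n)-1 .
\]
\end{theorem}

\begin{proof}
The number of vertices is $7n+13(n-1)$, and the cluster at a joint is a clique of size $n$.

Let $K$ be a clique that meets more than one cluster. The sites it meets are pairwise at distance 1, so they belong to one of the 13 triangles. They cannot be all of $J_6,T,J_0$, because Lemma~\ref{lem:adj} would give labels $s>t>u>s$. If they are exactly $J_0,J_6$ or exactly $P_i,Q_i$, then the labels in $K$ are distinct members of $L$ or of $L'$, respectively. So $|K|\le n$.

In every remaining case $K$ meets exactly one joint $J$, and otherwise only the sites $U$ and $W$ that precede and follow $J$ in one piece. Its labels at $U$ are larger than its labels at $J$, and these are larger than its labels at $W$. Add 1 to its labels at $U$ and subtract 1 from its labels at $W$. The labels become distinct members of $L$, so again $|K|\le n$.

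Next, no independent set meets all three corners of a triangle. In the triangle $J_6TJ_0$, its labels would satisfy $s\le t\le u\le s$. In a rhombus, its labels $s,t,u$ at consecutive sites $U,J,W$, where $J$ is a joint, would satisfy $s\le t\le u$ and $s=u$. Either way the three labels are equal, which is impossible because $L\cap L'=\emptyset$.

An independent set therefore misses a site in each of the 13 triangles. A site lies in at most two triangles, so at least 7 of the 20 sites are missed. Thus $\alpha(G_n)\le13$ and $\chi_f(G_n)\ge(20n-13)/13$.
\end{proof}

\subsection{Hardness of approximation}

It is tempting to start from a hard instance of 3-coloring and replace each vertex by a large clique. This fails, because the chromatic number of the resulting graph is governed by the fractional chromatic number of the original. We use connectors to exclude the fractional solutions. They force the colors to move from ring to ring in three groups that stay almost intact.

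We need two preliminary lemmas. In the problem {\sc Grid Permutations}, we are given an $N\times N$ grid graph in which some edges $vw$ carry one {\bf requirement} of the form $g_v(i)=g_w(i')$, where $i,i'\in\{0,1,2\}$. The question is whether every node $v$ can be assigned a permutation $g_v$ of $\{0,1,2\}$ so that all requirements hold.

\begin{lemma}\label{lem:gp}
{\sc Grid Permutations} is NP-hard.
\end{lemma}

\begin{proof}
Deciding 3-colorability is NP-hard for planar graphs $H$ of maximum degree 4 \cite{GJS76}. In polynomial time, $H$ can be drawn in a grid with its edges as internally disjoint grid paths \cite{Va81}. After doubling the scale, each such path $v_0,v_1,\dots,v_q$ has $q\ge2$. Require $g_{v_0}(0)=g_{v_1}(1)$, and require $g_{v_j}(0)=g_{v_{j+1}}(0)$ for $1\le j<q$. Given $g_{v_0}$ and $g_{v_q}$, these requirements can be met exactly when $g_{v_0}(0)\ne g_{v_q}(0)$. So the instance is solvable if and only if $H$ is 3-colorable.
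\end{proof}

The second lemma is the familiar way of keeping many copies of a variable consistent, due to Papadimitriou and Yannakakis \cite{PY91}.

\begin{lemma}\label{lem:exp}
There are constants $d$ and $h>0$ such that, for every $m\ge1$, there are permutations $\pi_1,\dots,\pi_d$ of $[m]$ with the following property. If a function $f$ on $[m]$ has $f(\pi_j(z))\ne f(z)$ for at most $e$ pairs $(z,j)$, then $f$ is constant outside a set of size at most $e/h$.
\end{lemma}

\begin{proof}
For suitable constants $d$ and $h$ and every $m$, there is a $d$-regular multigraph on $[m]$ in which at least $h|S|$ edges leave each set $S$ of size at most $m/2$ (see \cite[Lemma 2.1]{Di07}). By K\"onig's theorem, its adjacency matrix is a sum of $d$ permutation matrices. Apply the expansion bound to each level set of $f$ other than a largest one, and add the inequalities.
\end{proof}

We now describe the reduction. Fix $k\ge3$ and put $m=\lfloor k/3\rfloor\ge k/5$. Identify $3m$ of the $k$ labels with the pairs $(z,i)\in[m]\times\{0,1,2\}$, and set $\tau(z,i)=i$. Any remaining label has type 3 and forms a block by itself in every test.

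There are $2d+1$ {\bf basic tests}, all with $\gamma=\tau$. Each has one block of size three for every $z\in[m]$, as follows.
\[
\begin{array}{ll}
\text{Test }A:&\{(z,0),\ (z,1),\ (z,2)\},\\
\text{Test }A_j\ (1\le j\le d):&\{(\pi_j(z),0),\ (z,1),\ (z,2)\},\\
\text{Test }A'_j\ (1\le j\le d):&\{(z,0),\ (\pi_j(z),1),\ (z,2)\}.
\end{array}
\]
The {\bf requirement test} for $(i,i')$ splits each three-element block of $A$ into the singleton $\{(z,i)\}$ and the remaining pair. It has $\gamma=\rho\circ\tau$, where $\rho$ is a permutation of the types with $\rho(i)=i'$ and $\rho(3)=3$.

Given an instance of {\sc Grid Permutations}, let $\ell=8d+8$. For each grid node $v$, create a ring $R_v$ with lower left corner $(\ell+4)v$. Direct every grid edge $vw$ upward or to the right, and put a connector from $R_v$ to $R_w$ for each basic test. If the edge requires $g_v(i)=g_w(i')$, add a connector for the requirement test for $(i,i')$. The connectors avoid the corners of the rings, so added sites of different connectors are never grid neighbors. Let $G$ be the graph of this grid system.

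\begin{theorem}\label{th:hard}
There is an absolute constant $\eps>0$ such that, for every fixed $k\ge3$, it is NP-hard to distinguish unit disk graphs with $\chi=\omega=k$ from unit disk graphs with $\chi>(1+\eps)k$. This holds even if a geometric representation is given.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:grid}, we can construct $G$ and a representation in polynomial time.

Suppose the instance has a solution $(g_v)$. On $R_v$, give label $(z,i)$ the color $(z,g_v(i))$. Give each label of type 3 its own color, the same on all rings. This uses $k$ colors. The transfer map $\phi$ of an edge $vw$ satisfies $\tau\circ\phi=\sigma\circ\tau$, where $\sigma=g_w^{-1}g_v$ is extended by $\sigma(3)=3$. This function passes every block of the basic tests. If the edge has a requirement, then $\sigma(i)=i'$, so it passes the blocks of that test too. By Lemma~\ref{lem:conn}(1), the coloring extends to all connectors. Since clusters are cliques of size $k$, we have $\chi(G)=\omega(G)=k$.

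Conversely, suppose $G$ is colored with $k+\Delta$ colors, where $\Delta\le\eps k$. Choose a transfer map $\phi_{vw}$ for every grid edge. All constants in the $O(\cdot)$ notation below depend only on $d$ and $h$. We choose $\eps$ so small that every quantity bounded by $O(\Delta)$ is less than $k/5$, and hence less than $m$.

\medskip\noindent
{\bf Claim 1:} For each edge $vw$ there is a permutation $\sigma_{vw}$ of $\{0,1,2\}$ such that, for each $i$, the map $\phi_{vw}$ sends all but $O(\Delta)$ labels of type $i$ to labels of type $\sigma_{vw}(i)$. If the edge requires $g_v(i)=g_w(i')$, then $\sigma_{vw}(i)=i'$.

\medskip\noindent
{\bf Proof of Claim 1:} Let $\beta=\tau\circ\phi_{vw}$. Call $z\in[m]$ {\em good} if $\beta$ passes all blocks indexed by $z$ in all tests on this edge. By Lemma~\ref{lem:conn}(2), all but $O(\Delta)$ indices are good.

For good $z$, each of $\beta(z,0)$ and $\beta(\pi_j(z),0)$ completes the pair $\beta(z,1),\beta(z,2)$ to the set $\{0,1,2\}$. Hence $\beta(\pi_j(z),0)=\beta(z,0)$ for all $j$. Likewise $\beta(\pi_j(z),1)=\beta(z,1)$.

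By Lemma~\ref{lem:exp}, there are values $c_0,c_1$ such that all but $O(\Delta)$ indices $z$ are good and satisfy $\beta(z,0)=c_0$ and $\beta(z,1)=c_1$. At least one such index exists. Test $A$ shows that $c_0,c_1$ are distinct members of $\{0,1,2\}$, and that $\beta(z,2)$ is the third member $c_2$ for every such $z$. Set $\sigma_{vw}(i)=c_i$. If the edge has a requirement, then the singleton block $\{(z,i)\}$ gives $c_i=i'$.

\medskip\noindent
{\bf Claim 2:} Let $v\to w\to u$ and $v\to w'\to u$ be the two directed paths around a square of the grid. Then $\sigma_{wu}\sigma_{vw}=\sigma_{w'u}\sigma_{vw'}$.

\medskip\noindent
{\bf Proof of Claim 2:} For all but at most $3\Delta$ labels $t$, the color of $t$ at the lower left corner of $R_v$ also occurs at the lower left corners of the other three rings. For these labels,
\[
\phi_{wu}(\phi_{vw}(t))=\phi_{w'u}(\phi_{vw'}(t)).
\]
Transfer maps are bijections, so only $O(\Delta)$ labels $t$ meet an exception to Claim 1 in one of these four steps. There are $m$ labels of each type $i\in\{0,1,2\}$, so one of them avoids all the exceptions. Taking types on both sides gives $\sigma_{wu}\sigma_{vw}(i)=\sigma_{w'u}\sigma_{vw'}(i)$.

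\medskip
By Claim 2, the product of the permutations $\sigma$ along a directed path from the lower left node of the grid to $v$ depends only on $v$. Let $g_v$ be the inverse of this product. Then $g_w(\sigma_{vw}(i))=g_v(i)$ for every edge $vw$ and every $i$. By Claim 1, all requirements hold.

Thus an unsolvable instance gives $\chi(G)>(1+\eps)k$. Lemma~\ref{lem:gp} completes the proof.
\end{proof}

\begin{corollary}\label{cor:aptas}
Unless {\rm P $=$ NP}, no polynomial time algorithm colors every unit disk graph with $(1+\eps/2)\chi+o(\chi)$ colors. In particular, there is no asymptotic approximation scheme.
\end{corollary}

\begin{proof}
For a large enough fixed $k$, such an algorithm uses at most $(1+\eps)k$ colors whenever $\chi=k$. It would distinguish the two cases of Theorem~\ref{th:hard}.
\end{proof}

\subsection{Chromatic number and fractional chromatic number}

Two rings suffice to separate $\chi$ from $\chi_f$, with no complexity assumption.

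\begin{theorem}\label{th:gap}
For every positive multiple $k$ of 4, there is a unit disk graph with $\chi_f=\omega=k$ and $\chi\ge(1+\frac1{2500})k$.
\end{theorem}

\begin{proof}
Let $\tau$ take each of the values 0 and 1 on half of the labels. Divide the labels into quadruples. A quadruple can be split into two pairs in three ways. Form three tests whose blocks are pairs, so that each of the six pairs in each quadruple is a block of exactly one test. In each test, let $\gamma$ take the values 0 and 1 once on every block. Let $G$ consist of two rings of side $\ell=12$ and these three connectors.

Choose labels $t,t'$ independently and uniformly. For each connector, there is exactly one label $u$ satisfying \eqref{eq:triple}, and it is uniformly distributed. The union of the three sets $I(t,u,t')$ is independent and contains each vertex with probability $1/k$. Hence $\chi_f(G)=\omega(G)=k$.

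Now take a coloring with $k+\Delta$ colors and a transfer map $\phi$. The function $\tau\circ\phi$ has only two values, so it is constant on at least two pairs in every quadruple. It therefore fails at least $k/2$ blocks in total. Lemma~\ref{lem:conn}(2) gives $k/2\le3\cdot4\cdot102\,\Delta$, that is, $\Delta\ge k/2448$.
\end{proof}

\section{Extensions to other intersection graphs}

\subsection{Disks of arbitrary radii}

In Section 4.1, two triangles shared a side because the pivot lay on that side. On a sphere we can rotate a regular tetrahedron about the axis through the midpoints of two opposite edges. All four faces then behave like the triangles of a rhombus.

\begin{theorem}\label{th:disk}
For every even $n\ge2$, there is an intersection graph of $4n$ disks in the plane with $\alpha\le2$ and $n\le\omega\le n+1$. Hence $\chi\ge\chi_f\ge2\omega-2$.
\end{theorem}

\begin{proof}
For $j\in\mathbb Z_{4n}$, let
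\[
p_j=\Bigl(\sqrt2\cos\frac{\pi j}{2n},\ \sqrt2\sin\frac{\pi j}{2n},\ (-1)^j\Bigr).
\]
These points lie on the sphere of radius $\sqrt3$. Join $i$ and $j$ when $p_i\cdot p_j>-1$. This is the intersection graph of closed caps centered at the $p_j$, of angular radius slightly less than $\frac12\arccos(-1/3)=\arccos(1/\sqrt3)$. No cap contains the north pole, so stereographic projection from that pole turns the caps into disks.

Two vertices of equal parity are adjacent unless they differ by $2n$. Two vertices of opposite parity are adjacent exactly when their cyclic distance is less than $n$. That distance is odd, so it never equals $n$.

An independent triple would contain two vertices of equal parity, say $j$ and $j+2n$. Every other vertex is adjacent to at least one of these. So $\alpha\le2$.

The largest cliques within one parity class have size $n$. Suppose a clique contains vertices of both parities. Its even vertices are at cyclic distance less than $n$ from one of its odd vertices. We can therefore represent them by integers with minimum $u$ and maximum $u+b$, where $b<2n$. There are at most $b/2+1$ of them. Its odd vertices are at cyclic distance less than $n$ from both $u$ and $u+b$, so they lie in the open interval $(u+b-n,\,u+n)$. This interval contains $n-b/2$ odd integers. The clique thus has at most $n+1$ vertices.

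Finally, $\chi_f\ge4n/2\ge2\omega-2$.
\end{proof}

\subsection{Regular polygons and other convex bodies}

Let $C$ be a compact convex set in the plane with nonempty interior. Two translates of $C$ intersect exactly when their translation vectors are at distance at most 1 in the norm $\|\cdot\|$ whose unit ball is $C-C$. The only geometry used in Sections 4.2 and 4.3 is Lemma~\ref{lem:grid}, so we extend that lemma.

\begin{lemma}\label{lem:norm}
For fixed $C$ and $k$, the graph of every grid system is an intersection graph of translates of $C$. Rational translation vectors can be computed in polynomial time.
\end{lemma}

\begin{proof}
A norm in the plane is differentiable at all but countably many unit vectors. Choose such a unit vector $a$. If the unit ball is a parallelogram, avoid the midpoints of its sides. By continuity there is a unit vector $b$ with $\|a+b\|=\|a-b\|$. By the triangle inequality, this common value lies in $[1,2]$.

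If the value were 1, the unit ball would be the parallelogram with corners $\pm a\pm b$, and $a$ would be the midpoint of a side. If it were 2, there would be supporting functionals at $a$ with values $1$ and $-1$ at $b$, contrary to differentiability. After moving $b$ slightly, we may therefore assume that the norm is differentiable at both $a$ and $b$, and that $1<\|a\pm b\|<2$.

Let $f_a,f_b$ be the derivatives of the norm at $a,b$. They are linearly independent, since $f_a=\pm f_b$ would give $\|a\pm b\|=2$. Let $\lambda=\min\|a\pm b\|>1$. For integers with $|i|\ge|j|\ge1$,
\[
\|ia+jb\|\ge|i|\lambda-(|i|-|j|)\ge\lambda ,
\]
and the case $|j|\ge|i|\ge1$ is symmetric. So every integer combination of $a,b$ other than $0,\pm a,\pm b$ has norm at least $\lambda$.

Place a vertex with site $(p_1,p_2)$ and offset $(x,y)$ at $(1+\delta/2)(p_1a+p_2b)+\delta w$, where $w$ is determined by $f_a(w)=x$ and $f_b(w)=y$. Vertices at horizontally neighboring sites are at distance
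\[
1+\delta\bigl(\tfrac12+x'-x\bigr)+o(\delta).
\]
For vertical neighbors the same formula holds with $y'-y$. A small $\delta$, depending only on $C$ and $k$, thus gives exactly the required edges. All inequalities hold with a margin independent of the system, so $\delta$, $a$, $b$ and the finitely many vectors $w$ can be replaced by fixed rational approximations.
\end{proof}

Substituting this lemma for Lemma~\ref{lem:grid} gives the following.

\begin{theorem}
Theorem~\ref{th:hard}, Corollary~\ref{cor:aptas} and Theorem~\ref{th:gap} hold, with the same constants, for intersection graphs of translates of any fixed convex body in the plane. \qed
\end{theorem}

In particular, this answers the question of \cite{FD26} about $\chi/\chi_f$ for unit squares as well.

\section{Concluding remarks}

Unit disk graphs can need more than $\frac32\omega$ colors, by a margin proportional to $\omega$. They also remain hard to color within a fixed factor greater than 1, however large the number of colors is.

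We have not determined the best constant in either statement. The supremum of $\chi_f/\omega$ over unit disk graphs is now known to lie between $20/13$ and the bound $2.155$ of \cite{GM01}. The constant $\eps$ in Theorem~\ref{th:hard} is small, and we have not tried to optimize it. The theorem does not improve the absolute inapproximability factor $4/3$, which comes from the case $k=3$. A natural next question is whether a guarantee below $4/3$ is possible when $\chi$ is large.

\end{document}
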